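\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\iC}{\mathbf{iC}}
\newcommand{\iE}{\mathbf{iE}}
\newcommand{\bif}{\mathbf{iC}_{\mathrm{bif}}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}

\title{Truth Tables and Bifinite Chu Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the theorem of Droste
and Zhang that the bifinite Chu spaces over a countable alphabet form an
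algebroidal category with a unique universal homogeneous object. We
first identify the bifinite spaces as the extensional spaces with
countably many objects and a non-empty compact set of columns. Colimits
of chains are then unions. Next we write the universal homogeneous space
down: its objects are the truth tables, its attributes are the truth
assignments, and its matrix is evaluation. No amalgamation and no general
existence theorem are needed. Over two letters, the space is the
satisfaction relation of classical propositional logic.
\end{abstract}

\section{Introduction}

Two recurring themes of denotational semantics are the approximation of
infinite structures by finite ones and the search for a single structure
containing all the others. Plotkin's SFP domains~\cite{plotkin76}
illustrate the first, and the universal domains of Scott~\cite{scott} and
Plotkin~\cite{plotkin78} the second. Droste and Zhang~\cite{dz} brought
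both themes to Chu spaces~\cite{barr,pratt}. They introduced the category
$\bif$ of bifinite Chu spaces, and their main theorem
\cite[Theorem~5.6]{dz} says that, over a countable alphabet, $\bif$ is
algebroidal and has a universal homogeneous object, unique up to
isomorphism.

The hard step of their proof is the existence of colimits in $\bif$
\cite[Theorem~5.3]{dz}. For a chain of finite spaces, they interleave it
with a second chain and build a tree of partial lifts to show that the
mediating map is surjective on attributes. A diagonal argument handles
arbitrary chains. They then amalgamate finite spaces and obtain the
universal object from a categorical theorem of Droste and
G\"obel~\cite{dg}.

In this paper we prove the same theorem, including the existence of
colimits of arbitrary $\omega$-chains, from two observations. (1)~The
columns of a bifinite space form a compact set. Surjectivity of the
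mediating map then amounts to the fact that a dense compact subset of a
Hausdorff space is the whole space. This replaces the interleaving, the
tree and the diagonal argument. (2)~The space of all truth tables has a
one-point extension property, because a new row can be defined on fresh
variables. This replaces amalgamation and the construction of a generic
chain inside the Droste--G\"obel theorem, and it tells us what the
universal object is. Apart from elementary topology, we use only that a
countable product of finite discrete spaces is compact, which is the
textbook form of K\"onig's lemma.

Several ingredients are not new. The definitions are those of~\cite{dz},
and Proposition~\ref{monic}, Construction~\ref{union},
Lemma~\ref{finiteC} and the statement in Remark~\ref{converse} appear
there; we prove them here so that nothing from~\cite{dz} is assumed.
Treating attributes as columns is Pratt's notion of a normal Chu
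space~\cite{pratt}. The use of an extension property in Lemma~\ref{bf}
and Theorem~\ref{main} is the classical back-and-forth method, in the
form due to Fra\"\i ss\'e~\cite{fraisse}; see
\cite[Section~7.1]{hodges}. Splitting along fresh variables is the
familiar reason why the countable free Boolean algebra is homogeneous
and, dually, why the Cantor set is the projective Fra\"\i ss\'e limit of
the non-empty finite sets; see~\cite{is,kubis} for that framework. Our
contribution is the description of the bifinite spaces and of their
universal object, and the proof that results. Bifinite Chu spaces are
also studied in~\cite{hdz}, for their monoidal structure, but we know of
no earlier proof of the theorem other than that of Droste and Zhang.

\smallskip

Section~2 fixes notation and describes the monics. Section~3 treats
unions of chains. Section~4 characterizes the bifinite spaces and shows
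that $\bif$ is algebroidal. Section~5 introduces the space of truth
tables and completes the proof.

\section{Chu spaces and embeddings}

Throughout, $\Sigma$ is a countable set containing two distinct elements
$0$ and $1$. Countable sets may be finite or empty.

\begin{defn}
A \emph{Chu space} $(A,r,X)$ consists of a set $A$ of \emph{objects}, a
set $X$ of \emph{attributes} and a map $r:A\times X\to\Sigma$. A
\emph{morphism} $\varphi:(A,r,X)\to(B,s,Y)$ consists of maps
$\varphi^+:A\to B$ and $\varphi^-:Y\to X$ with
$s(\varphi^+(a),y)=r(a,\varphi^-(y))$ for all $a$ and $y$. A space is
\emph{extensional} if its \emph{columns} $r(-,x)$, $x\in X$, are pairwise
distinct.
\end{defn}

Let $\mathbf C$ be the category of Chu spaces and $\mathbf E$ its full
subcategory of extensional spaces. Keeping only the monics of
$\mathbf C$, respectively of $\mathbf E$, gives the categories $\iC$ and
$\iE$.

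In an extensional space we identify each attribute with its column. The
space is then a pair $(A,X)$ with $X\subseteq\Sigma^A$. For
$S\subseteq A$, $f:A\to B$ and $Y\subseteq\Sigma^B$, write
\[
X\res S=\{x\res S\mid x\in X\},\qquad Yf=\{y\circ f\mid y\in Y\}.
\]
A morphism $(A,X)\to(B,Y)$ is now just a map $f:A\to B$ with
$Yf\subseteq X$, since its backward component must be
$y\mapsto y\circ f$.

\begin{prop}\label{monic}
The monics of $\mathbf C$ are the morphisms $\varphi$ with $\varphi^+$
injective and $\varphi^-$ surjective. The monics of $\mathbf E$ are those
with $\varphi^+$ injective.
\end{prop}

\begin{proof}
The conditions suffice, by cancelling componentwise; in $\mathbf E$ the
forward component determines the morphism. Conversely, let $\varphi$ be
monic with domain $(A,r,X)$. Morphisms from the extensional space
$(\{*\},\Sigma^{\{*\}})$ to $(A,r,X)$ correspond to elements $a\in A$,
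and composition with $\varphi$ acts as $a\mapsto\varphi^+(a)$. So
$\varphi^+$ is injective. In $\mathbf C$, morphisms from
$(\emptyset,\emptyset,\{0,1\})$ to $(A,r,X)$ correspond to maps
$g:X\to\{0,1\}$, and composition acts as $g\mapsto g\circ\varphi^-$. So
$\varphi^-$ is surjective.
\end{proof}

Thus the $\iC$-morphisms $(A,X)\to(B,Y)$ are the injections $f:A\to B$
with
\[
Yf=X.
\]
We call them \emph{embeddings}. The \emph{restriction} of $\sC=(A,X)$ to
$S\subseteq A$ is $\sC\res S=(S,X\res S)$. An embedding is the same thing
as an isomorphism onto a restriction of its codomain. In particular,
bijective embeddings are isomorphisms.

\section{Unions of $\omega$-chains}

After renaming objects, any $\omega$-chain in $\iE$ consists of spaces
$(A_i,X_i)$ and inclusions $A_1\subseteq A_2\subseteq\cdots$ with
$X_{i+1}\res A_i\subseteq X_i$. For a chain of embeddings we have
$X_{i+1}\res A_i=X_i$.

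\begin{const}\label{union}
The \emph{union} of such a chain is the space $(A,X)$ given by
\[
A=\bigcup_i A_i,\qquad
X=\{x\in\Sigma^A\mid x\res A_i\in X_i\text{ for all }i\}.
\]
\end{const}

The union, with the inclusions $A_i\subseteq A$, is the colimit of the
chain in $\iE$. Indeed, the maps $f_i$ of a cocone to $(B,Y)$ have a
unique common extension $f:A\to B$. It is injective, and $Yf\subseteq X$
because $Yf_i\subseteq X_i$ for all $i$.

To obtain $Yf=X$ for a cocone of embeddings, we bring in topology. Give
$\Sigma$ the discrete topology and $\Sigma^A$ the product topology, which
is Hausdorff. All maps of the form $y\mapsto y\circ f$ are continuous.

\begin{defn}
A Chu space $(A,X)$ is \emph{compact} if $A$ is countable and $X$ is a
non-empty compact subset of $\Sigma^A$.
\end{defn}

Restrictions of compact spaces are compact. If $A$ is finite, then
$\Sigma^A$ is discrete, so $(A,X)$ is compact iff $X$ is finite and
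non-empty.

\begin{lem}\label{local}
Let $\sC=(A,X)$ and $(B,Y)$ be compact, and let $A=\bigcup_iA_i$ with
$A_1\subseteq A_2\subseteq\cdots$. Then:
\begin{enumerate}
\item[\rm(1)] $\sC$ is the union of the chain of its restrictions
$\sC\res A_i$;
\item[\rm(2)] a map $f:A\to B$ which embeds each $\sC\res A_i$ into
$(B,Y)$ is an embedding of $\sC$.
\end{enumerate}
\end{lem}

\begin{proof}
A closed set $P\subseteq\Sigma^A$ contains every $x$ such that
$x\res A_i\in P\res A_i$ for all $i$, since such an $x$ is a limit of
points of $P$. Taking $P=X$ gives (1). In (2), $f$ is injective, and $Yf$
is compact, hence closed. The closed sets $Yf$ and $X$ have the same
restriction to each $A_i$, so each contains the other.
\end{proof}

\begin{thm}\label{colim}
The union of an $\omega$-chain of compact spaces and embeddings is
compact. It is the colimit of the chain in the category of compact spaces
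and embeddings.
\end{thm}

\begin{proof}
Since $X_{j+1}\res A_j=X_j$ for all $j$, an element of $X_i$ extends
successively to elements of $X_{i+1},X_{i+2},\dots$, and hence to an
element of $X$. Thus $X\res A_i=X_i$, so $X$ is non-empty and the
inclusions are embeddings. For $a\in A_i$, the set
$\Sigma_a=\{x(a)\mid x\in X\}$ is a continuous image of $X_i$ in the
discrete space $\Sigma$, and is therefore finite. Since every $X_i$ is
closed, $X$ is a closed subset of the compact set
$\prod_{a\in A}\Sigma_a$. So $(A,X)$ is compact. Finally, given a cocone
of embeddings to a compact space, the common extension of its maps is an
embedding by Lemma~\ref{local}(2).
\end{proof}

\section{Finite objects and bifinite spaces}

We now recall how bifinite spaces are defined in~\cite{dz}, and check
that they are the compact ones.

\begin{defn}\label{defbif}
An object $\sF$ of a category is \emph{finite} if, whenever
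$(\psi_i:\sC_i\to\sC)_{i\ge1}$ is a colimit of an $\omega$-chain, each
morphism $\sF\to\sC$ factors through some $\psi_i$. A finite object of
$\iC$ is \emph{strongly finite} if its object set is finite and its
attribute set is finite and non-empty. A Chu space is \emph{bifinite} if
it is isomorphic to the colimit in $\iE$ of an $\omega$-chain of strongly
finite spaces and $\iC$-morphisms. These spaces form the full subcategory
$\bif$ of $\iC$.
\end{defn}

\begin{lem}\label{finiteC}
Every extensional space $\sF=(B,Y)$ with $B$ finite is a finite object
of $\iC$.
\end{lem}

\begin{proof}
Let $(\psi_i:\sC_i\to\sC)_{i\ge1}$ be a colimit of an $\omega$-chain in
$\iC$, with $\sC_i=(A_i,r_i,X_i)$ and $\sC=(A,r,X)$. Form $\sC'$ from
$\sC$ by deleting the objects outside $\bigcup_i\psi_i^+(A_i)$ and
keeping all attributes. The cocone factors in $\iC$ through the inclusion
$\iota:\sC'\to\sC$. The resulting mediating morphism $\mu:\sC\to\sC'$
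satisfies $\iota\circ\mu=\mathrm{id}$ by uniqueness, so no object was
deleted.

Now let $\varphi:\sF\to\sC$ be in $\iC$. As $B$ is finite,
$\varphi^+=\psi_i^+\circ f$ for some $i$ and some injection
$f:B\to A_i$. Define $g:X_i\to\Sigma^B$ by $g(u)=r_i(f(-),u)$. For
$x\in X$ we have
\[
g(\psi_i^-(x))=r(\varphi^+(-),x)=\varphi^-(x).
\]
Since $\psi_i^-$ and $\varphi^-$ are surjective, $g(X_i)=Y$. Hence
$(f,g):\sF\to\sC_i$ is in $\iC$, and $\psi_i\circ(f,g)=\varphi$.
\end{proof}

\begin{thm}\label{char}
A Chu space is bifinite iff it is isomorphic to a compact space.
\end{thm}

\begin{proof}
\emph{(Only if.)} A chain as in Definition~\ref{defbif} lies in $\iE$, so
its terms are extensional. Being strongly finite, they are compact, and
the morphisms are embeddings. The colimit in $\iE$ is the union, which is
compact by Theorem~\ref{colim}.

\emph{(If.)} Let $\sC=(A,X)$ be compact, and write $A$ as an increasing
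union of finite sets $A_i$. Each $X\res A_i$ is finite and non-empty, so
$\sC\res A_i$ is strongly finite by Lemma~\ref{finiteC}. By
Lemma~\ref{local}(1), $\sC$ is the union of these spaces.
\end{proof}

From now on we identify $\bif$ with the category of compact spaces and
embeddings.

\begin{defn}
A category whose morphisms are all monic is \emph{algebroidal} if
(1)~some object has a morphism to every object; (2)~each object is the
colimit of some $\omega$-chain of finite objects; (3)~all $\omega$-chains
of finite objects have colimits; and (4)~there are countably many
isomorphism types of finite objects, with countably many morphisms
between any two finite objects.
\end{defn}

\begin{thm}\label{alg}
The category $\bif$ is algebroidal and has colimits of all
$\omega$-chains. Its finite objects are the compact spaces with finite
object set.
\end{thm}

\begin{proof}
By Theorem~\ref{colim}, colimits of $\omega$-chains exist and are unions.
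Let $\sC=(A,X)$ be compact. If $A$ is finite, an embedding of $\sC$ into
a union has its image in one term of the chain, and this term is a
restriction of the union. So $\sC$ is a finite object. In general, by
Lemma~\ref{local}(1), $\sC$ is the colimit of a chain of its restrictions
to finite sets. This gives (2). It also shows that if $\sC$ is a finite
object, its identity factors through such a restriction, so $A$ is
finite.

For (1), the compact space $(\emptyset,\Sigma^\emptyset)$ embeds into
every compact space, because attribute sets are non-empty. For (4), a
finite object is given up to isomorphism by a number $n$ and a finite
subset of the countable set $\Sigma^n$, and a morphism between finite
objects is a map between finite sets.
\end{proof}

\begin{rem}\label{converse}
Although the proof does not need it, we note that every finite object of
$\iC$ is extensional, so Definition~\ref{defbif} applies to every chain
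of strongly finite spaces. Suppose $\sF=(B,s,Y)$ has attributes
$y_0\ne y_1$ with equal columns. Let $\sC=(B,r,X)$, where
$X=Y\times\mathbb N$ and $r(b,(y,n))=s(b,y)$. Obtain $\sC_i$, with
attribute set $X_i$, by identifying $(y_0,n)$ with $(y_1,n)$ for each
$n>i$. Then $X$ is the inverse limit of the $X_i$, and each point of $X$
is alone in its class in some $X_i$. Compatible surjections onto the
$X_i$ therefore induce a surjection onto $X$, so $\sC$ is the colimit of
the $\sC_i$ in $\iC$. But the morphism $\sF\to\sC$ given by
$\mathrm{id}_B$ and the projection $X\to Y$ factors through no $\sC_i$.
\end{rem}

\section{The space of truth tables}

A space $\sV$ in $\bif$ is \emph{universal} if every space in $\bif$
embeds into it. It is \emph{homogeneous} if, for every finite object
$\sF$ of $\bif$ and all embeddings $f,g:\sF\to\sV$, some automorphism $h$
of $\sV$ satisfies $f=h\circ g$. We show that the following space has
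both properties.

\begin{const}\label{tables}
A \emph{truth table} of \emph{arity} $n\ge0$ is a map
$t:\{0,1\}^n\to\Sigma$; tables of different arities are distinct. Let $T$
be the set of all truth tables. Each infinite binary sequence
$z=z_1z_2\dots$ determines a column $\hat z\in\Sigma^T$ by
\[
\hat z(t)=t(z_1\dots z_n),\qquad\text{where $n$ is the arity of $t$}.
\]
Put $Z=\{\hat z\mid z\in\{0,1\}^\omega\}$ and $\sU=(T,Z)$.
\end{const}

The set $T$ is countable. The map $z\mapsto\hat z$ is continuous, since
each $\hat z(t)$ depends on finitely many digits of $z$. Hence $\sU$ is
compact.

Let $\sC$ and $\sV$ be compact. A \emph{partial embedding} from $\sC$ to
$\sV$ is an embedding $\sC\res S\to\sV$ with $S$ finite, that is, an
isomorphism between restrictions of $\sC$ and $\sV$ to finite sets. Its
inverse is a partial embedding from $\sV$ to $\sC$. The empty map is
always a partial embedding. We say that $\sV$ has the \emph{extension
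property} if, for every compact $\sC$ and every object $a$ of $\sC$, each
partial embedding from $\sC$ to $\sV$ extends to one defined at $a$.

\begin{lem}\label{ext}
The space $\sU$ has the extension property.
\end{lem}

\begin{proof}
Let $p:S\to T$ be a partial embedding from a compact space $(A,X)$, let
$a\in A\setminus S$, and put $S'=S\cup\{a\}$. Choose $n$ at least as
large as all arities in $p(S)$, and $m\ge1$ such that the finite set
$X\res S'$ has at most $2^m$ elements.

The function $\hat z\circ p$ depends only on the word $w=z_1\dots z_n$;
call it $x_w$. Since $Zp=X\res S$, the $x_w$ are exactly the elements of
$X\res S$. So each $x_w$ has between $1$ and $2^m$ extensions in
$X\res S'$. List them, with repetitions if necessary, as $x_{w,v}$ for
$v\in\{0,1\}^m$. Every element of $X\res S'$ occurs in one of these
lists. Define a table $t$ of arity $n+m$ by
\[
t(wv)=x_{w,v}(a),
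\]
and extend $p$ to $p':S'\to T$ by $p'(a)=t$. This map is injective, since
the arity of $t$ exceeds $n$. If $z$ begins with $wv$, then
$\hat z\circ p'=x_{w,v}$. Hence $Zp'=X\res S'$.
\end{proof}

\begin{lem}\label{bf}
Let $\sV$ and $\sW$ be compact spaces with the extension property. Then
$\sV$ is universal, and every partial embedding from $\sV$ to $\sW$
extends to an isomorphism.
\end{lem}

\begin{proof}
Given a compact space $\sC$, enumerate its objects, and extend the empty
partial embedding from $\sC$ to $\sV$ to each of them in turn. The union
of these maps is an embedding by Lemma~\ref{local}(2).

For the second claim, enumerate the objects of $\sV$ and of $\sW$, and
start from the given partial embedding. Alternately extend the current
map to the next object of $\sV$, and its inverse to the next object of
$\sW$. The union is a bijection. By Lemma~\ref{local}(2) it is an
embedding, and hence an isomorphism.
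\end{proof}

We arrive at the theorem of Droste and Zhang, with the universal object
made explicit.

\begin{thm}\label{main}
For countable $\Sigma$, the category $\bif$ is algebroidal, and the space
$\sU$ of truth tables is universal and homogeneous in it. Every universal
homogeneous object of $\bif$ is isomorphic to $\sU$.
\end{thm}

\begin{proof}
The category is algebroidal by Theorem~\ref{alg}, and $\sU$ is universal
by Lemmas~\ref{ext} and~\ref{bf}. If $f,g:\sF\to\sU$ are embeddings of a
finite object, then $f\circ g^{-1}$ is a partial embedding from $\sU$ to
itself. By Lemma~\ref{bf} it extends to an automorphism $h$, and
$f=h\circ g$.

Now let $\sV$ be universal and homogeneous, and let $p:\sC\res S\to\sV$
be a partial embedding from a compact space $\sC$. Universality gives an
embedding $e:\sC\to\sV$. Homogeneity gives an automorphism $h$ of $\sV$
with $p=h\circ(e\res S)$. Then the embedding $h\circ e$ extends $p$ to
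all of $\sC$, so $\sV$ has the extension property. By Lemma~\ref{bf}, the
empty map extends to an isomorphism from $\sV$ to $\sU$.
\end{proof}

\begin{ex}
Let $\Sigma=\{0,1\}$. Take as objects the propositional formulas in
variables $q_1,q_2,\dots$, as attributes the truth assignments
$z\in\{0,1\}^\omega$, and as matrix the satisfaction relation. The map
$z\mapsto\hat z$ is a bijection onto $Z$, since the tables include the
coordinate projections. Both here and in $\sU$, the rows are the
functions of $z$ that depend on finitely many digits, and each row occurs
countably infinitely often. A bijection between formulas and tables that
preserves rows is an isomorphism. Thus classical propositional logic is
the universal homogeneous bifinite Chu space over $\{0,1\}$.
\end{ex}

\section{Concluding Remarks}

Compactness also explains two observations made in~\cite{dz}. The
attribute set of $\sU$ has the size of the continuum because it is a
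Cantor set. The space $(\mathbb N,\le,\mathbb N)$ fails to be bifinite
because its columns converge to the constant column $1$, which is not
among them.

Countability of $\Sigma$ was used only to count the finite objects and
the truth tables, and it cannot be dropped. The matrix of a compact space
has only countably many distinct entries, whereas a universal space must
contain every $1\times1$ matrix over $\Sigma$. So $\bif$ has a universal
object exactly when $\Sigma$ is countable.

\end{document}
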